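\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Convex-Ear Decompositions and Rank Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\newcommand{\ssection}[1]{\section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{\subsection[#1]{\raggedright\normalfont\itshape #1}}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a balanced complex has a convex-ear decomposition in which each piece is shelled lexicographically by some ordering of its vertices, then so does every rank-selected subcomplex. This contains Schweig's theorem on unions of Boolean lattices, and it gives new decompositions for rank selections of finite buildings, divisible partition lattices, face posets of shellable cubical complexes, and face posets of coloop-free matroid complexes. Finally, we show that Schweig's conjecture on rank-selected face posets is true up to dimension two and false in every higher dimension.
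\end{abstract}

\ssection{Introduction}

Restrictions on the face numbers of a simplicial complex are usually stated in terms of its \emph{h-vector}, and many of the strongest ones originate in convexity. Chari \cite{ch} introduced \emph{convex-ear decompositions} in order to carry such restrictions from polytopes to complexes assembled from parts of polytope boundaries. These decompositions have been found for coloop-free matroid complexes \cite{ch}, geometric lattices \cite{ns}, finite buildings \cite{sw}, divisible partition lattices and certain coset lattices \cite{wo}, and more recently for augmented Bergman complexes \cite{af} and nested set complexes of matroids \cite{cfl}.

The complexes we study are \emph{balanced}, the basic examples being order complexes of graded posets. Shellability and the Cohen-Macaulay property pass from a balanced complex to its rank-selected subcomplexes, and we ask when a convex-ear decomposition does the same. The work closest to ours is that of Schweig. He treated supersolvable lattices with nowhere-zero M\"obius function in \cite{sc1}, and in \cite[Theorem 3.1]{sc2} he gave a general criterion for posets covered by Boolean lattices with compatible labelings. This criterion applies to geometric lattices and, if the top rank is omitted, to face posets of shellable simplicial complexes.

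In Section \ref{central} we remove both the Boolean lattices and the labelings. Theorem \ref{main} allows the ears to come from arbitrary simplicial polytopes, and asks only that each be shelled by the lexicographic order attached to some ordering of its vertices. Schweig's criterion becomes the type $A$ case of a corollary that holds for all finite Coxeter groups. The applications in Sections \ref{coxeter} and \ref{faceposets} can be summarized as follows.

\begin{cor}\label{summary}
Every rank-selected subcomplex of each of the following has a convex-ear decomposition:
\begin{itemize}
\item[1:] a finite building;
\item[2:] the order complex of a $k$-divisible partition lattice, $k\geq 2$;
\item[3:] the barycentric subdivision of the codimension-$1$ skeleton of a shellable polytopal complex whose facets are products of simplices;
\item[4:] the barycentric subdivision of a complex with a PS-ear decomposition, such as the independence complex of a coloop-free matroid.
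\end{itemize}
\end{cor}

Parts 1 and 2 were known without rank selection \cite{sw,wo}. Part 3 was known when the facets are simplices, and part 4 when the top rank is omitted \cite{sc2}. The resulting h-vector inequalities (Theorem \ref{hvec}) have by now been obtained for all $2$-CM complexes \cite{app}, so the new content lies in the decompositions themselves.

Schweig conjectured that all rank selections of the face poset of a complex with a convex-ear decomposition again have one. Part 4 confirms this for Chari's original examples. In Section \ref{knots} we prove that the conjecture holds in dimension at most two and fails in every higher dimension. In particular, the hypothesis on the ears in Theorem \ref{main} cannot be dropped.

\ssection{Preliminaries}

Complexes are finite and pure, and are simplicial unless we say otherwise. We write $F-v$ and $F+v$ for the removal and addition of an element. A \emph{ridge} is a face of codimension one. An ordering of the facets is a \emph{shelling} if, for each facet $F$, the faces of $F$ lying in no earlier facet form an interval $[R(F),F]$. We call $R$ the \emph{restriction map}. See \cite{bj,st,zi} for background.

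\begin{thm}[\cite{dk}]\label{dk}
A shellable complex in which every ridge lies in at most two facets is a sphere if every ridge lies in exactly two, and a ball otherwise.
\end{thm}

The boundary $\partial\Gamma$ of a ball is generated by the ridges lying in only one facet, and the other faces are \emph{interior}. All faces of a sphere, including $\emptyset$, are interior. The next lemma is standard.

\begin{lem}\label{interior}
Let $\Gamma$ be a shelled ball or sphere. A face $\tau$ is interior if and only if $F-R(F)\subseteq\tau\subseteq F$ for some facet $F$. In that case $F$ is unique, and it is the last facet $L(\tau)$ containing $\tau$.
\end{lem}

\begin{proof}
The induced order shells $\lk\tau$, and the restriction of $F-\tau$ is $R(F)-\tau$. By Theorem \ref{dk}, this link is a sphere if $\tau$ is interior and a ball otherwise. The number of facets equal to their own restriction is the top reduced Betti number. So a ball has none, and a sphere has exactly one, namely its last facet.
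\end{proof}

\ssubsection{Convex-ear decompositions}

\begin{defn}\label{ced}
A \emph{convex-ear decomposition} (\emph{c.e.d.}) of a $(d-1)$-dimensional complex $\Delta$ is a sequence of $(d-1)$-dimensional subcomplexes $\Sigma_1,\dots,\Sigma_t$, called \emph{pieces}, such that
\begin{itemize}
\item[i:] their union is $\Delta$;
\item[ii:] $\Sigma_1$ is isomorphic to the boundary of a simplicial $d$-polytope;
\item[iii:] for $i>1$, the \emph{ear} $\Sigma_i$ is a ball isomorphic to a subcomplex of the boundary of a simplicial $d$-polytope;
\item[iv:] for $i>1$, $\Sigma_i\cap(\Sigma_1\cup\dots\cup\Sigma_{i-1})=\partial\Sigma_i$.
\end{itemize}
\end{defn}

Given (ii) and (iii), conditions (i) and (iv) are together equivalent to
\begin{equation}\label{star}
\parbox{0.82\textwidth}{every face of $\Delta$ is interior to exactly one piece, and every boundary face of a piece is interior to an earlier piece.}\tag{$*$}
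\end{equation}

\begin{thm}[\cite{ch,sw}]\label{hvec}
A $(d-1)$-dimensional complex with a c.e.d.\ is $2$-CM. Its h-vector satisfies $h_i\leq h_{i+1}$ and $h_i\leq h_{d-i}$ for $i<d/2$, and $(h_0,h_1-h_0,\dots,h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})$ is an M-vector.
\end{thm}

\ssubsection{Balanced complexes}

A $(d-1)$-dimensional complex $\Delta$ is \emph{balanced} if its vertices are colored by $[d]$ so that each facet has one vertex of each color. For nonempty $S\subseteq[d]$, the \emph{rank-selected subcomplex} $\Delta_S$ consists of the faces whose colors lie in $S$. For a facet $F$ and $T\subseteq[d]$, we write $F_T$ for the set of vertices of $F$ with colors in $T$.

Order complexes of graded posets are colored by rank. In particular, the barycentric subdivision $\sd K$ of a polytopal complex $K$ is balanced, a face of dimension $i-1$ having color $i$. The barycentric subdivision of a polytope boundary is the boundary of a simplicial polytope \cite{es}. Hence subdividing the pieces of a c.e.d.\ of $\Sigma$ gives a c.e.d.\ of $\sd\Sigma$.

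\ssubsection{Linear shellings}

Let $\prec$ be a linear order on the vertices of a complex $\Gamma$. If $F$ and $F'=F-v+u$ are facets with $u\prec v$, we say that $F'$ is obtained by \emph{lowering} $F$ at $v$, and $F$ by \emph{raising} $F'$. Let $R(F)$ be the set of vertices at which $F$ can be lowered.

\begin{defn}
The order $\prec$ is \emph{good} if every face $\tau$ lies in exactly one facet $F$ with $R(F)\subseteq\tau$. A complex with a good order is \emph{linearly shellable}.
\end{defn}

Only uniqueness is at issue, since repeated lowering outside $\tau$ always leads to such a facet. By part 1 of the next lemma, these are the complexes studied in \cite{se} under this name, and in \cite{gp} as lex shellable complexes.

\begin{lem}\label{good}
\begin{itemize}
\item[1:] An order is good if and only if the lexicographic order on facets is a shelling. The restriction map is then $R$.
\item[2:] A good order on $\Gamma$ is good on the link of any face $G$, where $F-G$ has restriction $R(F)-G$.
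\item[3:] A good order on $\Gamma$ is good, with the same $R$, on any subcomplex generated by a nonempty set of facets closed under lowering.
\item[4:] The reverse of a good order on a sphere is good, with restriction map $F\mapsto F-R(F)$.
\end{itemize}
\end{lem}

\begin{proof}
The lexicographically first facet containing $\tau$ cannot be lowered outside $\tau$. So if the order is good, the faces that first appear in $F$ are those in $[R(F),F]$. Conversely, suppose the lexicographic order is a shelling. The restriction of $F$ consists of the $v$ for which $F-v$ lies in an earlier facet, so it equals $R(F)$, and the intervals $[R(F),F]$ partition $\Gamma$. This proves part 1. Parts 2 and 3 follow directly from the definition. In a sphere, $F$ can be raised exactly at the vertices of $F-R(F)$, so part 4 follows from Lemma \ref{interior}.
\end{proof}

\ssection{A decomposition theorem}\label{central}

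Call a c.e.d.\ \emph{linear} if each of its pieces is linearly shellable. The orders on different pieces need not be related. This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $\Delta$ be a balanced $(d-1)$-dimensional complex with a linear convex-ear decomposition. Then $\Delta_S$ has a linear convex-ear decomposition for every nonempty $S\subseteq[d]$.
\end{thm}

As in Schweig's treatment of the Boolean lattice \cite{sc1}, the new pieces will lie in links of faces that use the discarded colors. What makes this possible in general is that, on a balanced ball or sphere, a good order automatically has property (H) of Edelman and Reiner \cite{er}. We need it in the following form.

\begin{lem}\label{H}
Let $\Gamma$ be a balanced ball or sphere with a good order. If $F'$ is obtained by lowering $F$ at $u$, then $R(F)-u\subseteq R(F')$.
\end{lem}

\begin{proof}
Write $F'=F-u+u'$, take $v\in R(F)-u$, and put $\tau=F-\{u,v\}$. By Lemma \ref{interior}, $\tau$ is interior, so its link is a cycle. Exactly one edge of this cycle can be lowered at both vertices, namely $\{u,v\}$, and exactly one can be lowered at neither. Every other edge can be lowered in exactly one way.

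Suppose $v\notin R(F')$. The ridge $F'-u'$ lies only in $F$ and $F'$, so $u'\notin R(F')$ as well. Thus $\{u',v\}$ is the edge that cannot be lowered. Lower $\{u,v\}$ at $v$, and keep lowering. This takes us the long way around the cycle and ends at $\{u',v\}$. Each step replaces a vertex by a smaller one of the same color, and the first step replaces $v$. So the vertex of that color in the final edge is smaller than $v$. But that vertex is $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T=[d]-S$. Fix a piece $\Gamma$ of the given decomposition, a good order on $\Gamma$, and a simplicial $d$-polytope $Q$ with $\Gamma\subseteq\partial Q$. For each face $G$ of $\Gamma$ with color set $T$, let $E_G\subseteq\Gamma_S$ be the complex generated by
\[
\{F-G: F\text{ is a facet of }\Gamma\text{ with }G\subseteq R(F)\}.
\]
We discard those $G$ for which this set is empty.

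By Lemma \ref{H}, the facets of $E_G$ are closed under lowering in $\lk_\Gamma G$. By Lemma \ref{good}, $E_G$ is therefore linearly shellable, and $F-G$ has restriction $R(F)-G$. Moreover, $E_G$ is a full-dimensional subcomplex of $\lk_{\partial Q}G$, which is the boundary of a simplicial $|S|$-polytope. By Theorem \ref{dk}, $E_G$ is either a ball or this entire boundary.

Next we find the interior faces. By Lemma \ref{interior}, $\tau$ is interior to $E_G$ exactly when
\[
F-R(F)\subseteq\tau\subseteq F-G
\]
for some facet $F$ with $G\subseteq R(F)$. This forces $\tau$ to be interior to $\Gamma$, with $F=L(\tau)$ and $G=F_T$. Conversely, let $\tau\in\Gamma_S$ be interior to $\Gamma$ and put $F=L(\tau)$. Then $F-R(F)\subseteq\tau$ has no color in $T$, so $F_T\subseteq R(F)$. Hence, for $\tau\in\Gamma_S$,
\begin{equation}\label{key}
\tau\text{ is interior to }E_G\iff\tau\text{ is interior to }\Gamma\text{ and }G=L(\tau)_T.
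\end{equation}

Now we order the $E_G$. Write $G\leq G'$ if, in each color of $T$, the vertex of $G$ precedes or equals that of $G'$. List the $E_G$ so that $E_{G'}$ comes before $E_G$ whenever $G<G'$. Suppose that $\tau\in E_G$ is interior to $\Gamma$, and choose a facet $F\supseteq\tau\cup G$. If $F\neq L(\tau)$, then some $v\in F-\tau$ is not in $R(F)$. The ridge $F-v$ contains $\tau$, so it lies in a second facet, and this facet is obtained by raising $F$. Repeating this, we reach $L(\tau)$ by raisings, and therefore $G\leq L(\tau)_T$. By \eqref{key}, every boundary face of $E_G$ either lies in $\partial\Gamma$ or is interior to an earlier $E_{G'}$.

Finally, concatenate the lists obtained from $\Gamma=\Sigma_1,\dots,\Sigma_t$. By \eqref{key}, the preceding paragraph, and \eqref{star} for $\Delta$, the resulting sequence satisfies \eqref{star} for $\Delta_S$. In particular the empty face is interior to the first member and to no other. So the first member is a polytope boundary and all the others are balls, as required.
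\end{proof}

Linear decompositions often come from coverings by spheres. Shelling an ear in the reverse order, as we do next, is an idea of Nyman and Swartz \cite{ns}.

\begin{thm}\label{spheres}
Let $\Delta$ be the union of subcomplexes $\Delta_1,\dots,\Delta_r$, each isomorphic to the boundary of a simplicial $d$-polytope and equipped with a good order. Call a face of $\Delta_i$ \emph{old} if it lies in $\Delta_j$ for some $j<i$, and \emph{new} otherwise. Suppose that whenever $\tau\in\Delta_i$ is old, so is the lexicographically first facet of $\Delta_i$ containing $\tau$. Then $\Delta$ has a linear c.e.d. If $\Delta$ is balanced, so does every $\Delta_S$.
\end{thm}

\begin{proof}
Let $\Sigma_i$ be generated by the new facets of $\Delta_i$, and omit it if there are none. If $F'$ is obtained by lowering an old facet $F$ at $v$, then $F'$ is the first facet containing $F-v$, so $F'$ is old. The new facets are thus closed under raising. By parts 3 and 4 of Lemma \ref{good}, the reversed order is good on $\Sigma_i$, with restriction map $F\mapsto F-R(F)$.

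By Theorem \ref{dk} and Lemma \ref{interior}, $\Sigma_i$ is a ball or sphere whose interior is the union of the intervals $[R(F),F]$ with $F$ new. These are the faces whose first facet is new, and by hypothesis they are exactly the new faces of $\Delta_i$. This gives \eqref{star}. For $i>1$ the empty face is old, so $\Sigma_i$ is a ball. The last assertion is Theorem \ref{main}.
\end{proof}

\ssection{Rank-selected buildings and partition lattices}\label{coxeter}

We assume familiarity with Coxeter complexes and buildings \cite{ab}. Let $W$ be a finite reflection group of rank $d$. Its Coxeter complex is the boundary of the polytope dual to the $W$-permutohedron. The vertices are the vectors $w\varpi_s$, where $w\in W$ and $\varpi_s$ is a fundamental weight. Choose $\rho$ in the interior of the fundamental chamber $C$, and order the vertices by decreasing inner product with $\rho$, breaking ties arbitrarily.

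The chambers $wC$ and $wsC$ differ in the vertices $w\varpi_s$ and $ws\varpi_s$. The difference $w\varpi_s-ws\varpi_s$ is a positive multiple of the root $w\alpha_s$. So $wC$ can be lowered at $w\varpi_s$ exactly when $\ell(ws)<\ell(w)$. A coset of a standard parabolic subgroup has exactly one element with no descent among the generators of that subgroup, namely its shortest element. Hence the order is good, and the first facet containing $\tau$ is the projection $\operatorname{proj}_\tau C$. Any chamber can serve as $C$, so Theorem \ref{spheres} gives the following.

\begin{cor}\label{cox}
Let a balanced complex $\Delta$ be the union of finite Coxeter complexes $\Delta_1,\dots,\Delta_r$ of rank $d$, with chosen chambers $C_1,\dots,C_r$. Suppose that $\operatorname{proj}_\tau C_i$, taken in $\Delta_i$, is old whenever $\tau\in\Delta_i$ is old. Then every $\Delta_S$ has a linear c.e.d.
\end{cor}

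The order complex of a Boolean lattice is a Coxeter complex of type $A$. If $C$ is the increasing chain of an EL-labeling by permutations, then $\operatorname{proj}_\tau C$ is obtained by filling each gap of $\tau$ with its increasing chain. So \cite[Theorem 3.1]{sc2} is the case of Corollary \ref{cox} in which $\Delta$ is an order complex and every $\Delta_i$ is the order complex of a Boolean lattice.

\begin{thm}\label{building}
Every rank-selected subcomplex of a finite building has a linear c.e.d.
\end{thm}

\begin{proof}
Following Swartz \cite{sw}, fix a chamber $C$ and list the apartments containing it in any order. These cover the building. Apartments are convex, so every apartment that contains $C$ and $\tau$ contains the projection of $C$ onto $\tau$ in the building, and this agrees with the projection taken in the apartment. Corollary \ref{cox} applies with all $C_i=C$.
\end{proof}

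Now let $k,m\geq2$ and $n=km$. The proper part of the \emph{$k$-divisible partition lattice} $\Pi_n^k$ consists of the partitions of $[n]$ into two or more blocks of sizes divisible by $k$, ordered by refinement.

\begin{thm}\label{divisible}
Every rank-selected subposet of $\Pi_n^k$ has a linear c.e.d.
\end{thm}

The spheres in the proof are those of Wachs \cite{wa}. Woodroofe \cite{wo} used them, listed in the same way, to decompose the full lattice.

\begin{proof}
We view permutations of $[n]$ as words. Cut the positions into $m$ \emph{segments} of length $k$, and for $i\in[m-1]$ call the pair of positions $ki,ki+1$ the \emph{junction} $i$. Junctions are disjoint because $k\geq2$. Let $\mathcal A$ be the set of words that end in $n$, increase along each segment, and decrease at each junction.

A \emph{signed set} is a nonempty subset of $\{\pm1,\dots,\pm(m-1)\}$ with no two opposite elements. Given $\alpha\in\mathcal A$ and a signed set $x$, swap the letters at each junction $i$ with $-i\in x$, and then cut at each junction $i$ with $i\in x$ or $-i\in x$. This gives a partition $\alpha_x$. The map $x\mapsto\alpha_x$ reverses order. It is injective, since the cuts and signs can be read off block by block, starting with the block of $\alpha(1)$. The images of the chains of signed sets thus form a Coxeter complex $\Delta_\alpha$ of type $B_{m-1}$.

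Say that one word \emph{precedes} another if it has the larger letter in the last position where they differ, and list the $\Delta_\alpha$ in this order. Call a word $\beta$ \emph{adapted} to a chain $\tau$ if all blocks occurring in $\tau$ are contiguous in $\beta$. Let $\beta^\downarrow$ be obtained from $\beta$ by putting each junction in decreasing order. Then $\tau\in\Delta_\alpha$ if and only if $\alpha=\beta^\downarrow$ for some adapted $\beta$.

Regard the one-block partition as the coarsest member of every chain. The first adapted word $\beta_\tau$ is found greedily from the right. It lists the sub-blocks of each block (in the next finer member of $\tau$) by increasing maxima, and it writes the finest blocks increasingly. Each block therefore ends with its maximum, and $\beta_\tau^\downarrow\in\mathcal A$. In particular the $\Delta_\alpha$ cover the order complex.

\emph{Claim: $\beta_\tau^\downarrow$ is the first $\alpha$ with $\tau\in\Delta_\alpha$.} Let $\alpha=\beta^\downarrow$ with $\beta$ adapted. We may assume that $\beta$ increases at every junction not cut by $\tau$. If $\beta\neq\beta_\tau$, let $p$ be the last position where they differ, so that $\beta_\tau(p)>\beta(p)$. If $p$ is in no junction, or is the left position of one, then $\beta_\tau^\downarrow$ precedes $\beta^\downarrow$ by direct comparison.

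Suppose instead that $p=ki+1$. The words agree after $p$, so the finest block containing their common letter at $p+1$ occupies the same positions in both. These positions include $p$. They also include $p-1$, as otherwise the letter at $p$ would be forced. Since $\beta_\tau$ writes this block increasingly, we get $\beta(p-1)<\beta(p)\leq\beta_\tau(p-1)<\beta_\tau(p)$. Again $\beta_\tau^\downarrow$ precedes $\beta^\downarrow$, which proves the claim.

Fix $\alpha$, put $\omega(\pm i)=\pm\alpha(ki)$, and order the signed sets by increasing $\omega$-sum. The numbers $\alpha(ki)$ are distinct and positive, so this is one of the good orders described at the start of the section. A facet of $\Delta_\alpha$ cuts the signed junctions one at a time. Let $F$ be the first facet containing $\tau$. The members of $\tau$ break the sequence of cuts of $F$ into runs. Along each run $\omega$ increases, and on the run following the finest member of $\tau$ it is negative. To apply Theorem \ref{spheres}, we assume that $F$ is new and prove that $\tau$ is new. By the claim, it suffices to show that $\beta:=\beta_F$ equals $\beta_\tau$.

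As $F$ is new, $\beta^\downarrow=\alpha$. By injectivity of $x\mapsto\alpha_x$, the word $\beta$ increases exactly at the junctions that are negative in $F$. It also increases along segments, so it writes the finest blocks of $\tau$ increasingly. Now take adjacent sub-blocks $D,D'$ of a block of $\tau$, ending at positions $ki<kj$. Their maxima are $\beta(ki)$ and $\beta(kj)$, and we must show that $\beta(ki)<\beta(kj)$. There are three cases.
\begin{itemize}
\item If $i$ is negative in $F$, then $\beta(ki)<\beta(ki+1)\leq\beta(kj)$.
\item If $j=m$, or $F$ cuts $j$ before $i$, then the cut at $i$ splits a block into parts ending at $ki$ and $kj$. The inequality holds by the description of $\beta_F$.
\item Otherwise $i$ is positive and $j$ is cut later in the same run. Since $\omega$ increases, $j$ is positive and $\beta(kj)=\alpha(kj)>\alpha(ki)=\beta(ki)$.
\end{itemize}
Thus $\beta=\beta_\tau$, and Theorem \ref{spheres} completes the proof.
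\end{proof}

\ssection{Rank-selected face posets}\label{faceposets}

In a shelling of a polytopal complex \cite[Lecture 8]{zi}, each facet after the first meets the union of its predecessors in a union of its own facets, and this union is either a ball or its whole boundary. This is the only property of such shellings that we use. The next theorem extends \cite[Theorem 5.1]{sc2} from simplicial complexes to a class that includes cubical complexes.

\begin{thm}\label{prod}
Let $K$ be a shellable $(d-1)$-dimensional polytopal complex whose facets are combinatorially products of simplices. Then $(\sd K)_S$ has a linear c.e.d.\ for every nonempty $S\subseteq[d-1]$.
\end{thm}

The proof rests on a lemma about a single cell. Let $A$ be a disjoint union of sets $A_1,\dots,A_m$ of size at least two, and let $Q$ be the product of the simplices on these sets. The nonempty faces of $Q$ are the sets $X\subseteq A$ that meet every $A_j$, and the facets are the sets $A-u$. For nonempty $U\subseteq A$, let $N$ be the poset of nonempty faces $X$ with $U\not\subseteq X$, and let $\Gamma(U)$ be its order complex. Thus $\Gamma(U)$ subdivides the union of the facets $A-u$ with $u\in U$.

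\begin{lem}\label{cell}
If $U=A$, or if $A_1$ meets both $U$ and $A-U$, then $\Gamma(U)$ is linearly shellable.
\end{lem}

The special role of minima below is modeled on the labelings of reduced products in \cite[Section 10]{bw}.

\begin{proof}
Identify $A$ with a set of integers so that $A_1<A_2<\dots<A_m$ and the elements of $A_1-U$ come first in $A_1$. If $U=A$, put $\nu=0$. Otherwise put
\[
\nu(X)=\begin{cases}\min(U-X)&\text{if }X\cap A_1\not\subseteq U,\\ \infty&\text{if }X\cap A_1\subseteq U.\end{cases}
\]
Order $N$ lexicographically by the vectors
\[
\Bigl(\nu(X),\ \min(X\cap A_1),\ \dots,\ \min(X\cap A_m),\ \sum_{a\in X}a\Bigr),
\]
breaking ties arbitrarily. Adjoin $\hat0$ and $A$ to $N$ as bottom and top elements. Call a saturated chain from $Y$ to $X$ \emph{minimal} if none of its inner elements can be replaced by a smaller element of $N$. A face of $\Gamma(U)$ divides $[\hat0,A]$ into intervals, so it suffices to show that each interval $[Y,X]$ has only one minimal chain. In the first three cases $Y\neq\hat0$, and a chain adds the elements of $X-Y$ one at a time.

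\emph{Case 1: $\nu$ is constant on $N\cap[Y,X]$, and either $X\in N$ or $U=A$.} Say that $a\in A_j$ is \emph{leading} for $Y$ if $a<\min(Y\cap A_j)$. Among the sets $Y+a$, those with $a$ leading come first, and within each of the two classes a smaller $a$ comes first. Let $a\in X-Y$ be the best element in this sense. If $a$ is leading, it is the least element of $X$ in its $A_j$, so it stays leading as $Y$ grows inside $X$. No element becomes leading as $Y$ grows. Hence $a$ remains best until it is added. A chain that adds $a$ right after some $b$ can then be lowered by swapping these steps. So a minimal chain adds $a$ first, and it is unique by induction.

This settles $Y\neq\hat0$ when $U=A$. In the next two cases $U\neq A$.

\emph{Case 2: $Y\cap A_1\not\subseteq U$.} Let $u=\nu(Y)$. If a chain adds $u$ and then $b$, swapping these steps gives an element of $N$ with smaller $\nu$. So if $u\in X$, a minimal chain adds $u$ last. Whether or not $u\in X$, a minimal chain passes through $X-u$, and Case 1 applies to $[Y,X-u]$.

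\emph{Case 3: $Y\cap A_1\subseteq U$.} If $X\cap A_1\subseteq U$, Case 1 applies. Otherwise $a=\min(X\cap A_1)$ is not in $U$. Suppose a chain contains $Y'\subset Y'+b\subset Y'+b+a$. Then $Y'+a$ lies in $N$, satisfies $\nu(Y'+a)=\min(U-Y')\leq\nu(Y'+b)$, and has a smaller minimum in $A_1$ than $Y'+b$. So the chain can be lowered. A minimal chain therefore adds $a$ first, and Case 2 applies to $[Y+a,X]$. Note that this swap is available whenever $a\notin U$ and $a\notin Y$.

\emph{Case 4: $Y=\hat0$.} A minimal chain starts at a vertex $X_0$ of $Q$, that is, a set with one element from each $A_j$. By the previous cases it suffices to prove that $X_0$ consists of the minima of the sets $X\cap A_j$. Suppose not, so that some element of $X$ is leading for $X_0$. Let $c\in A_j$ be the first element that the chain adds to $X_0$. The other vertex of the edge $X_0+c$ is $X_0'=(X_0-A_j)+c$. We show that $X_0'$ is an element of $N$ smaller than $X_0$, contradicting minimality.

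If $U=A$ or $X\cap A_1\subseteq U$, then $\nu$ is constant, $c$ is leading by Case 1, and we are done. Otherwise let $a=\min(X\cap A_1)\notin U$ and $z=\min U\in A_1$. Any vertex containing $a$ lies in $N$ and has $\nu=z$, the least possible value. If $a\notin X_0$, then $c=a$ by the swap in Case 3, and $X_0'$ is smaller. If $a\in X_0$, then $z$ is not leading, and the chain passes through $X-z$ by Case 2. Case 1 for $[X_0,X-z]$ shows that $c$ is leading. So $j\neq1$ and $a\in X_0'$, and again $X_0'$ is smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Let $Q_1,\dots,Q_r$ be a shelling. Let $U_i$ index the facets of $Q_i$ that lie in no earlier $Q_j$, and skip $Q_i$ if $U_i$ is empty. For $i=1$ we have $U_i=A$. For $i>1$, the set $U_i$ is not a union of sets $A_j$. Indeed, if it were, the intersection of $Q_i$ with its predecessors would be the boundary of a product of some factors, times the remaining factors, and this is not contractible. After renumbering the factors, Lemma \ref{cell} shows that $\Sigma_i=\Gamma(U_i)$ is linearly shellable. For $i>1$ it is a proper subcomplex of $\sd\partial Q_i$, and hence a ball.

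A chain in $\sd\partial Q_i$ lies in an earlier $\sd\partial Q_j$ exactly when it extends to a maximal chain of $\sd\partial Q_i$ outside $\Sigma_i$. The remaining chains are the interior faces of $\Sigma_i$. So \eqref{star} holds, the $\Sigma_i$ form a linear c.e.d.\ of $(\sd K)_{[d-1]}$, and Theorem \ref{main} applies.
\end{proof}

The same lemma lets us keep the top rank in an important case. A \emph{PS-ear decomposition} is a c.e.d.\ whose first piece is a join of boundaries of simplices, and whose ears are joins of a nonempty simplex with boundaries of simplices. Chari \cite{ch} proved that the independence complex of every coloop-free matroid has one.

\begin{thm}\label{ps}
If a $(d-1)$-dimensional complex $\Sigma$ has a PS-ear decomposition, then $(\sd\Sigma)_S$ has a linear c.e.d.\ for every nonempty $S\subseteq[d]$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, it suffices to show that the barycentric subdivision of each piece is linearly shellable. Taking complements in $A$ identifies $\sd(\partial A_1*\dots*\partial A_m)$ with $\Gamma(A)$, so Lemma \ref{cell} handles the first piece.

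An ear has the form $(A_1-a)*\partial A_2*\dots*\partial A_m$, where we may number $A$ so that $a=\min A_1$. Its subdivision is generated by the maximal chains of $\Gamma(A)$ whose bottom element contains $a$. In the order from the proof of Lemma \ref{cell}, these chains are closed under lowering. Part 3 of Lemma \ref{good} finishes the proof.
\end{proof}

Theorems \ref{building}, \ref{divisible}, \ref{prod} and \ref{ps} together prove Corollary \ref{summary}.

\ssection{Face posets without decompositions}\label{knots}

We now turn to the conjecture mentioned in the introduction.

\begin{conj}[{Schweig \cite[Conjecture 5.4]{sc2}}]\label{conj}
If a $(d-1)$-dimensional complex $\Sigma$ has a c.e.d., then so does $(\sd\Sigma)_S$ for every $S\subseteq[d]$.
\end{conj}

We state the answer first, and prove it after two lemmas.

\begin{thm}\label{counter}
\begin{itemize}
\item[1:] Conjecture \ref{conj} holds if $|S|\leq2$ or $S=[d]$. In particular it holds for $d\leq3$.
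\item[2:] For every $d\geq4$ there is a $(d-1)$-dimensional complex $\Sigma$ with a two-piece c.e.d.\ and the following property. If $S$ contains exactly three of $d-3,d-2,d-1,d$, and also contains $d-4$ when $d>4$, then $(\sd\Sigma)_S$ has no c.e.d.
\end{itemize}
\end{thm}

Part 2 includes $S=[d-1]$. It is remarked in \cite{sc2} that the case $d\notin S$ follows from the theorem on shellable complexes, but that deduction requires $\Sigma$ to be shellable.

\begin{lem}\label{links}
In a complex with a c.e.d., every $2$-dimensional link is shellable. This includes the link of $\emptyset$ if the complex is $2$-dimensional.
\end{lem}

\begin{proof}
By \eqref{star}, a face $\sigma$ is interior to the first piece containing it, and lies on the boundary of any later piece containing it. Its links in these pieces are $2$-dimensional homology manifolds, and hence surfaces. The first has the homology of a sphere and the others are acyclic. So $\lk\sigma$ is built from a $2$-sphere by attaching discs along their boundaries, each disc meeting the earlier ones in its boundary only.

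Triangulated $2$-spheres and discs are shellable. By Lemma \ref{interior}, listing the facets of a shelled disc in reverse order adds its interior faces one interval $[F-R(F),F]$ at a time. So a shelling of the sphere extends over each disc in turn.
\end{proof}

Lickorish \cite{li} showed that a complicated knot with few edges obstructs the shellability of a $3$-sphere; see also \cite{bz}. We adapt this idea to $2$-complexes by means of branched covers. Write $b_1$ for the first Betti number over $\mathbb F_3$.

\begin{lem}\label{cover}
Let $X$ be a shellable $2$-dimensional complex. Let $\widetilde X$ be a complex with a simplicial involution $\theta$, and let $\widetilde X\to X$ be a dimension-preserving simplicial map such that the preimage of each face is a $\theta$-orbit. If $z$ faces of $X$, counting $\emptyset$, have only one preimage, then $b_1(\widetilde X)\leq6z$.
\end{lem}

\begin{proof}
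Build $\widetilde X$ by adding the preimages of the facets $F$ of $X$ in shelling order. Suppose that $R(F)$ has two preimages. Then so does $F$, and the faces added form two disjoint intervals $[\widetilde R,\widetilde F]$ and $[\theta\widetilde R,\theta\widetilde F]$ with $\widetilde R\neq\emptyset$. Adding such an interval either preserves the homotopy type or attaches a $2$-cell, so $b_1$ does not increase. The faces $R(F)$ are distinct, so there are at most $z$ other steps. Each of them adds at most six edges, and so raises $b_1$ by at most six.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The complex $\sd\Sigma$ has a c.e.d., which settles $S=[d]$. By Theorem \ref{hvec} it is $2$-CM. Rank selection preserves the Cohen-Macaulay property \cite[Section III.4]{st} and commutes with deleting a vertex, so $(\sd\Sigma)_S$ is $2$-CM too. For $|S|=1$ it is a set of at least two points, which has a c.e.d. For $|S|=2$ it is a $2$-connected graph, and Whitney's open ear decomposition is a c.e.d. This proves part 1.

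For part 2 we begin with $d=4$. We use Furch's knotted ball (\cite{fu}; see also \cite{bz}). Drill a knotted tunnel through a large pile of cubes, stopping one cube short of the far side. The result is a $3$-ball with an interior edge $ab$ whose endpoints lie on the boundary. Together with a boundary path from $a$ to $b$, this edge forms a knot of any prescribed type. We choose the connected sum of $121$ trefoils.

Triangulate the pile by the planes $x_i=c$ and $x_i-x_j=c$ for $c\in\mathbb Z$, and let $B$ be the resulting triangulation of the ball. The triangulation of the pile is regular, since it is induced by the sum of the distances to the finitely many planes involved. Lifting it and perturbing the vertices shows that $B$ is a subcomplex of the boundary of a simplicial $4$-polytope.

Take new vertices $v,w$, and set
\[
\Sigma_1=(v*\partial B)\cup(w*\partial B),\qquad \Sigma=\Sigma_1\cup B.
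\]
By Steinitz's theorem $\partial B$ is the boundary of a $3$-polytope, so $\Sigma_1$ is the boundary of a bipyramid. Since $\Sigma_1\cap B=\partial B$, the sequence $\Sigma_1,B$ is a c.e.d.\ of $\Sigma$. Fix $S\subset[4]$ with $|S|=3$. We show that $X=(\sd\Sigma)_S$ is not shellable.

The subcomplex $\Lambda=B\cup(v*\partial B)$ is a $3$-sphere in which the cycle $J$ on $a,b,v$ is our knot. Let $\pi:M\to\Lambda$ be the double cover branched over $J$. For a trefoil this cover is a lens space with first homology $\mathbb Z/3$, and connected sums of knots give connected sums of covers \cite{ro}. Hence $b_1(M)=121$.

As $\sd J$ is an induced subcomplex of $\sd\Lambda$, the triangulation $\sd\Lambda$ lifts to a balanced simplicial triangulation of $M$. Faces of $\sd J$ have one lift, and all other faces have two, which the covering involution exchanges. The closed $3$-manifold $M$ is obtained from $M_S$ by coning over the links of the vertices of the missing color. These links are $2$-spheres, so $b_1(M_S)=121$.

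Sending $w$ to $v$ defines a dimension-preserving simplicial retraction of $\Sigma$ onto $\Lambda$. It induces a color-preserving retraction $\varphi:X\to(\sd\Lambda)_S$. Let $\widetilde X$ be the pullback of $M_S$ along $\varphi$. Its vertices are the pairs $(x,y)$ of a vertex of $X$ and a vertex of $M_S$ with $\varphi(x)=\pi(y)$. A set of such pairs is a face if its first coordinates form a face of $X$ and its second coordinates form a face of $M_S$. The maps $y\mapsto(\pi(y),y)$ and $(x,y)\mapsto y$ exhibit $M_S$ as a retract of $\widetilde X$. Therefore $b_1(\widetilde X)\geq121$.

The preimages in $\widetilde X$ of a face $\tau\in X$ correspond to the lifts of $\varphi(\tau)$, so they form an orbit of the covering involution acting on second coordinates. If $\tau$ has only one preimage, it lies in the barycentric subdivision of the graph with edges $ab,av,bv,aw,bw$. That subdivision has $9$ vertices and $10$ edges, and thus $20$ faces including $\emptyset$. If $X$ were shellable, Lemma \ref{cover} would give $b_1(\widetilde X)\leq120$. So $X$ is not shellable, and by Lemma \ref{links} it has no c.e.d.

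Finally let $d>4$, and let $\Omega$ be the boundary of a simplex with $d-3$ vertices. Joins of polytope boundaries are polytope boundaries, so $\Sigma_1*\Omega,\ B*\Omega$ is a c.e.d.\ of $\Sigma'=\Sigma*\Omega$. A facet $x$ of $\Omega$ has $d-4$ vertices, and its link in $\Sigma'$ is $\Sigma$. For $S$ as in the statement, choose a chain $\sigma$ of faces of $x$ with set of ranks $S\cap[d-4]$. This chain ends in $x$. Its link in $(\sd\Sigma')_S$ is therefore isomorphic to $(\sd\Sigma)_{S'}$, where $S'=\{i\in[4]:i+d-4\in S\}$. This link is $2$-dimensional and not shellable, so Lemma \ref{links} completes the proof.
\end{proof}

The examples above depend on a knotted ear. We do not know whether Conjecture \ref{conj} holds when $\Sigma$ is the boundary of a simplicial polytope. By Theorem \ref{main}, it would be enough to show that $\sd\Sigma$ is then linearly shellable.

\begin{thebibliography}{99}
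\small

\bibitem{ab} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.

\bibitem{app} K. Adiprasito, S. A. Papadakis and V. Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245.

\bibitem{af} C. A. Athanasiadis and L. Ferroni, A convex ear decomposition of the augmented Bergman complex of a matroid, \emph{Ark. Mat.} 64 (2026), 1--17.

\bibitem{bz} B. Benedetti and G. M. Ziegler, On locally constructible spheres and balls, \emph{Acta Math.} 206 (2011), 205--243.

\bibitem{bj} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{bw} A. Bj\"orner and M. L. Wachs, Shellable nonpure complexes and posets II, \emph{Trans. Amer. Math. Soc.} 349 (1997), 3945--3975.

\bibitem{ch} M. K. Chari, Two decompositions in topological combinatorics with applications to matroid complexes, \emph{Trans. Amer. Math. Soc.} 349 (1997), 3925--3943.

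\bibitem{cfl} B. Coron, L. Ferroni and S. Li, Structural properties of nested set complexes, arXiv:2601.05188.

\bibitem{dk} G. Danaraj and V. Klee, Shellings of spheres and polytopes, \emph{Duke Math. J.} 41 (1974), 443--451.

\bibitem{er} P. H. Edelman and V. Reiner, H-shellings and h-complexes, \emph{Adv. Math.} 106 (1994), 36--64.

\bibitem{es} G. Ewald and G. C. Shephard, Stellar subdivisions of boundary complexes of convex polytopes, \emph{Math. Ann.} 210 (1974), 7--16.

\bibitem{fu} R. Furch, Zur Grundlegung der kombinatorischen Topologie, \emph{Abh. Math. Sem. Univ. Hamburg} 3 (1924), 69--88.

\bibitem{gp} B. Goeckner and M. Pavelka, Vertex orders in higher dimensions, arXiv:2411.08245.

\bibitem{li} W. B. R. Lickorish, Unshellable triangulations of spheres, \emph{European J. Combin.} 12 (1991), 527--530.

\bibitem{ns} K. Nyman and E. Swartz, Inequalities for the h-vectors and flag h-vectors of geometric lattices, \emph{Discrete Comput. Geom.} 32 (2004), 533--548.

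\bibitem{ro} D. Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\bibitem{sc1} J. Schweig, A convex-ear decomposition for rank-selected subposets of supersolvable lattices, \emph{SIAM J. Discrete Math.} 23 (2009), 1009--1022.

\bibitem{sc2} J. Schweig, Convex-ear decompositions and the flag h-vector, \emph{Electron. J. Combin.} 18(1) (2011), P4. Numbering follows arXiv:1006.2561.

\bibitem{se} P. Sentinelli, Linearly shellable complexes, arXiv:2401.02324.

\bibitem{st} R. P. Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{sw} E. Swartz, g-elements, finite buildings and higher Cohen-Macaulay connectivity, \emph{J. Combin. Theory Ser. A} 113 (2006), 1305--1320.

\bibitem{wa} M. L. Wachs, A basis for the homology of the $d$-divisible partition lattice, \emph{Adv. Math.} 117 (1996), 294--318.

\bibitem{wo} R. Woodroofe, Cubical convex ear decompositions, \emph{Electron. J. Combin.} 16(2) (2009), R17.

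\bibitem{zi} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
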